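\documentclass[12pt]{amsart}

\usepackage{amssymb, amsthm, enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\vn}{v}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\trdeg}{trdeg}

\newcommand{\af}{\mathfrak{a}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\Oc}{\mathcal{O}}

\title{The $\mathrm{v}$-number up to symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the growth of the v-number along chains of graded ideals that are invariant under symmetric groups or under increasing maps. This growth was previously understood for edge ideals and their powers. We prove a linear upper bound for every invariant chain. For monomial ideals the v-number is eventually a linear function with integer slope. For radical ideals an asymptotic slope always exists, but it can be irrational, so eventual linearity fails in general.
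\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, fix $c\ge1$, and let
\[
R_n=K[x_{k,j}\mid 1\le k\le c,\ 1\le j\le n]
\]
be the ring of polynomials in the entries of a $c\times n$ matrix. Many natural families of ideals $I_n\subseteq R_n$ are compatible with permutations of the columns, or at least with order-preserving relabelings of them. Such families are called $\Sym$-invariant and $\Inc$-invariant chains, respectively. By work of Cohen \cite{Co87}, Aschenbrenner--Hillar \cite{AH07} and Hillar--Sullivant \cite{HS12}, each of them is eventually generated by one of its members. One therefore expects numerical invariants of $I_n$ to depend on $n$ in a simple way. Nagel and R\"omer \cite{NR17} proved that the equivariant Hilbert series is rational. Le, Nagel, Nguyen and R\"omer showed that the codimension is eventually linear \cite{LNNR1} and that the Castelnuovo--Mumford regularity is linearly bounded \cite{LNNR2}. They conjectured that the projective dimension and the regularity are eventually linear.

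The invariant considered here is the \emph{v-number}. For a proper graded ideal $I$ in a standard graded polynomial ring it is
\[
\vn(I)=\min\{\deg f\mid f \text{ is homogeneous and } I:f \text{ is a prime ideal}\}.
\]
It was introduced in \cite{CSTVV} in connection with the minimum distance of evaluation codes. Conca \cite{Con} and Ficarra--Sgroi \cite{FS} proved that $\vn(I^k)$ is eventually linear in $k$. Bounds on the regularity do not transfer to the v-number, which can exceed the regularity by an arbitrary amount \cite{Ci}.

Hoa and Hoang \cite[Problem 1.1]{HH} recently asked for the asymptotic behavior of the v-number along $\Inc$-invariant chains of edge ideals with $c=1$. They showed that it is eventually $1$ or $2$, and they also determined the eventual values for ordinary and symbolic powers, with optimal thresholds. Their proofs use the structure of the underlying graphs. We know of no result for other classes of chains. We address the unrestricted problem, which is the counterpart for the v-number of the conjectures in \cite{LNNR1,LNNR2}.

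\begin{prob}\label{prob}
Let $(I_n)_{n\ge1}$ be an invariant chain of proper graded ideals. Is $\vn(I_n)$ bounded by a linear function of $n$? Is it eventually a linear function?
\end{prob}

Our first result (Theorem \ref{thm_product} and Corollary \ref{cor_bound}) answers the first question affirmatively for all chains. More precisely, there are two fixed polynomials $b$ and $g$ such that the colon of $I_n$ by $b\prod_j g(x_j)$ is prime for all large $n$. Here $x_j$ runs through all but a bounded number of the columns.

The answer to the second question depends on the class of ideals. For monomial ideals, with any number of rows, we prove that
\[
\vn(I_n)=an+a'\quad\text{for some integers } a,\ a' \text{ and all } n\gg0,
\]
with an explicit threshold (Theorem \ref{thm_monomial}). As a by-product, the saturation function of a family of $0$-$1$ patterns is eventually linear when the number of rows is fixed. This sharpens a dichotomy of Fulek and Keszegh \cite{FK}.

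For radical ideals we show that $\lim_{n\to\infty}\vn(I_n)/n$ exists (Theorem \ref{thm_radical}). This limit need not be an integer. Over every algebraically closed field there is a $\Sym$-invariant chain of radical ideals with
\[
\vn(I_n)=\Big\lceil \frac{9+\sqrt5}{6}\,n\Big\rceil\quad\text{for all }\ n\ge1
\]
(Corollary \ref{cor_irrational}). So in general the v-number is not even eventually quasi-linear. Both questions in Problem \ref{prob} are thereby settled. We do not know whether the limit exists for chains that are neither monomial nor radical.

Several of our tools have predecessors. Fixing columns, passing to colon ideals and controlling the process by a well-founded invariant is a technique used for monomial ideals in \cite{NR17,LNNR2}. Draisma, Eggermont and Farooq \cite{DEF} use shifts and localizations to reduce symmetric varieties to varieties of product type. Our proof of the upper bound combines these two techniques so as to treat arbitrary ideals, nilpotents included. The encoding of monomials by words follows Krone, Leykin and Snowden \cite{KLS}. Abelian surfaces as a source of irrational asymptotic invariants go back to Cutkosky \cite{Cu86,Cu00}.

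Section \ref{sec2} fixes notation. The upper bound is stated in Section \ref{sec3} and proved in Section \ref{sec4}. Monomial ideals are treated in Section \ref{sec5} and radical ideals in Section \ref{sec6}. The chains with non-integral slope are constructed in Section \ref{sec7}.

\section{Invariant chains and v-numbers}\label{sec2}

Write $[n]=\{1,\dots,n\}$, and let $x_j=(x_{1,j},\dots,x_{c,j})$ denote the $j$-th column of variables. We put $R_0=K$. An injective map $\pi\colon[m]\to[n]$ induces a homomorphism $R_m\to R_n$ by $x_j\mapsto x_{\pi(j)}$. Increasing maps are always understood to be strictly increasing.

Fix an integer $i\ge0$. For $i\le m\le n$ let $\Inc^i_{m,n}$ be the set of increasing maps $[m]\to[n]$ that fix $[i]$ pointwise. A sequence of ideals $I_n\subseteq R_n$ is an \emph{$\Inc^i$-invariant chain} if $\pi(I_m)\subseteq I_n$ for all $\pi\in\Inc^i_{m,n}$. For $i=0$ we omit the superscript and set $I_0=0$. The sequence is a \emph{$\Sym$-invariant chain} if $\pi(I_m)\subseteq I_n$ for all injective maps $\pi$. Such a chain is $\Inc^i$-invariant for every $i$.

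We use the following form of equivariant Noetherianity; see \cite{Co87}, \cite[Theorem 3.1]{HS12} and \cite[Corollary 5.4]{NR17}.

\begin{thm}\label{thm_stable}
Let $(I_n)$ be an $\Inc^i$-invariant chain. Then every sufficiently large $r$ has the property that
\begin{equation}\label{eq_stable}
I_n=\langle \pi(I_r)\mid \pi\in\Inc^i_{r,n}\rangle\quad\text{for all }\ n\ge r.
\end{equation}
\end{thm}

A polynomial $f$ is called a \emph{witness} for an ideal $I$ if $I:f$ is prime. The next standard lemma allows us to work with inhomogeneous witnesses.

\begin{lem}\label{lem_witness}
Let $f$ be a witness for a graded ideal $I\subseteq R_n$. Then some homogeneous component of $f$ is a witness, so $\vn(I)\le\deg f$. If $I$ is a monomial ideal, then some monomial of $f$ is a witness.
\end{lem}

\begin{proof}
The prime $P=I:f$ is associated to $I$, hence graded. So $Pf_t\subseteq I$ for each homogeneous component $f_t$ of $f$. It follows that $P\subseteq\bigcap_t(I:f_t)\subseteq I:f=P$. Since $P$ is prime, it equals one of the ideals $I:f_t$. For monomial ideals, use the grading by exponent vectors.
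\end{proof}

Let $\Omega$ be an algebraically closed field containing $K$, and let $V(I)$ be the zero set of $I$ over $\Omega$.

\begin{lem}\label{lem_radical}
Let $I\subseteq R_n$ be a radical ideal and $P\supseteq I$ a prime ideal. Then $I:f=P$ if and only if $f\notin P$ and $f$ vanishes on $V(I)\setminus V(P)$. In this case $P$ is a minimal prime of $I$.
\end{lem}

\begin{proof}
By the Nullstellensatz, $f$ vanishes on $V(I)\setminus V(P)$ if and only if $Pf\subseteq I$. If $f\notin P$, then $I:f\subseteq P$. If $I:f=P$ and $f\in P$, then $f^2\in I$, so $f\in I$, which is absurd. Finally, radical ideals have no embedded primes.
\end{proof}

\section{An upper bound for the v-number}\label{sec3}

The main result of this section says that every chain has witnesses of a very special shape. No grading is needed.

\begin{thm}\label{thm_product}
Let $(I_n)$ be an $\Inc^i$-invariant chain of proper ideals. Then there are integers $\ell\ge i$ and $\ell'\ge0$, a polynomial $b$ in $\ell+\ell'$ columns and a polynomial $g$ in $\ell+\ell'+1$ columns with the following property. For $n\gg0$, let $x_*$ denote the first $\ell$ and the last $\ell'$ columns of $R_n$. Then
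\[
I_n:\ b(x_*)\prod_{j=\ell+1}^{n-\ell'}g(x_*,x_j)
\]
is a prime ideal.
\end{thm}

The proof is given in the next section. Together with Lemma \ref{lem_witness}, the theorem yields the linear bound.

\begin{cor}\label{cor_bound}
For every $\Inc^i$-invariant or $\Sym$-invariant chain $(I_n)$ of proper graded ideals there are constants $C$ and $D$ such that
\[
\vn(I_n)\le Cn+D\quad\text{for all }\ n\ge1.
\]
\end{cor}

The fixed columns $x_*$ occur naturally even for symmetric chains.

\begin{example}
Let $c=1$ and $\operatorname{char}K\ne2$, and let $I_n=\langle x_j^2-x_k^2\mid j,k\in[n]\rangle$. This is the ideal of the $2^{n-1}$ projective points with coordinates $\pm1$. Lemma \ref{lem_radical} gives
\[
I_n:\prod_{j=2}^n(x_1+x_j)=\langle x_j-x_1\mid 2\le j\le n\rangle.
\]
Here $\ell=1$, $\ell'=0$ and $b=1$.
\end{example}

\section{Proof of Theorem \ref{thm_product}}\label{sec4}

We enlarge the chain by fixing columns and taking colons, until the relations among the variables of a single column are as large as possible. We then show that no other relations remain.

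Let $B$ be a polynomial ring over $K$ in finitely many variables. For $m\ge0$ put $B_m=B[y_1,\dots,y_m]$, where each $y_j$ is a column of $c$ new variables. A \emph{system} over $B$ is a sequence $J=(J_m)_{m\ge0}$ of ideals $J_m\subseteq B_m$ such that $\pi(J_m)\subseteq J_{m'}$ for all increasing maps $\pi\colon[m]\to[m']$. Here $\pi$ acts trivially on $B$. An $\Inc^i$-invariant chain gives the system $(I_{i+m})_{m\ge0}$ over $R_i$. Conversely, after adjoining unused variables to $B$, any system is a chain of this kind. Hence Theorem \ref{thm_stable} applies to systems.

For $g\in B_1$ we write $g^{[m]}=g(y_1)\cdots g(y_m)$. Given $\ell,\ell'\ge0$ and $B'=B_{\ell+\ell'}$, we identify $B'_m$ with $B_{\ell+m+\ell'}$ by placing the $m$ new columns in the middle.

\begin{defn}
Let $J$ be a system over $B$.
\begin{enumerate}[(i)]
\item A system $J'$ over $B'=B_{\ell+\ell'}$ is \emph{derived} from $J$ if there are $b\in B'$ and $g\in B'_1$ such that
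\[
J'_m=J_{\ell+m+\ell'}:b\,g^{[m]}\quad\text{for all }\ m\gg0.
\]
\item The system $J$ is \emph{torsion-free} if $J_0$ is prime and each $B_m/J_m$ is a nonzero torsion-free module over $B/J_0$.
\end{enumerate}
\end{defn}

Derivation is transitive: the factors $g(y_j)$ belonging to newly fixed columns become part of $b$. Theorem \ref{thm_product} is therefore a consequence of the following statement.

\begin{prop}\label{prop_prime}
Every system of proper ideals has a derived system that consists of prime ideals.
\end{prop}

We first show that torsion-free systems are easy to reach.

\begin{lem}\label{lem_tf}
Let $J$ be a system over $B$. Let $T\subseteq B$ be a multiplicatively closed set containing $1$ such that $T\cap J_m=\emptyset$ for all $m$. Then there is a torsion-free system $J'$ over $B$, derived from $J$, such that $T\cap J'_0=\emptyset$ and $J_m\subseteq J'_m$ for all $m$.
\end{lem}

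\begin{proof}
The ideals $J_m\cap B$ increase, so they are eventually equal to some ideal $\qf$, which is disjoint from $T$. Choose a minimal prime $\pf$ of $\qf$ that is disjoint from $T$, and choose $b\in B$ with $\qf:b=\pf$. The system $J''_m=J_m:b$ satisfies $J''_m\cap B=\pf$ for $m\gg0$. Put
\[
J'_m=\{f\in B_m\mid tf\in J''_m+\pf B_m\ \text{ for some } t\in B\setminus\pf\}.
\]
This is a system containing $J$. Its members are proper for $m\gg0$, hence for all $m$. So $J'$ is torsion-free with $J'_0=\pf$.

Choose $r$ so large that $\pf\subseteq J''_r$ and that $J'_m$ is generated by the images of $J'_r$ for all $m\ge r$. There is $t\in B\setminus\pf$ with $tJ'_r\subseteq J''_r$. Then $tJ'_m\subseteq J''_m$, and hence $J'_m=J_m:bt$, for all $m\ge r$.
\end{proof}

Let $J$ be torsion-free, and let $L$ be the fraction field of $B/J_0$. Then $J_m$ is the preimage of the ideal that it generates in $L[y_1,\dots,y_m]$. We write $\af(J)\subseteq L[y]$ for the ideal generated by $J_1$, where $y=y_1$.

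\begin{proof}[Proof of Proposition \ref{prop_prime}]
Fix a monomial order in $c$ variables. By Lemma \ref{lem_tf} with $T=\{1\}$, the given system has torsion-free derived systems. Call such a system $J$ \emph{extremal} if the set of initial monomials of $\af(J)$ is maximal with respect to inclusion. Extremal systems exist by Dickson's lemma. We show that they consist of prime ideals.

Let $J$ be extremal, with base ring $B$, field $L$ and $\af=\af(J)$. Initial monomials do not change under field extensions, and nested ideals with the same initial monomials are equal. This gives the following observation.

\begin{itemize}
\item[$(*)$] Let $J'$ be a torsion-free system derived from $J$ with $J'_0\cap B=J_0$, so that its field $L'$ contains $L$. If $\af(J')\supseteq\af L'[y]$, then equality holds and $J'$ is extremal.
\end{itemize}

We need two pieces of notation. We say that $f\in B_k$ is a \emph{relation} if $\pi(f)\in J_M$ for some $M$ and some increasing map $\pi\colon[k]\to[M]$. For $j\in[M]$, let $J^{M,j}$ be the system derived from $J$ with $\ell=j-1$, $\ell'=M-j$ and $b=g=1$. Its base ring is $B[y_k\mid k\in[M]\setminus\{j\}]$, and $J^{M,j}_m=J_{M-1+m}$. In particular $J^{M,j}_1=J_M$, with $y_j$ as the free column, and this ideal contains the copy of $J_1$ in that column.

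\medskip
\emph{Step 1: For every extremal system the ideal $\af$ is prime.}
Otherwise there are $g,g'\in B_1\setminus J_1$ with $gg'\in J_1$.

Suppose that $g^{[m]}\notin J_m$ for all $m$. Then $J'_m=J_m:g^{[m]}$ defines a torsion-free system derived from $J$, with $J'_0=J_0$. The ideal $J'_1$ contains $J_1$ and $g'$. This contradicts $(*)$.

So there is a least $k\ge1$ such that $g^{[k]}$ is a relation. Say $\prod_{s\in A}g(y_s)\in J_M$, where $A\subseteq[M]$ has $k$ elements. Pick $j\in A$ and put $u=\prod_{s\in A\setminus\{j\}}g(y_s)$, which lies in the base ring of $J^{M,j}$. By the minimality of $k$ we have $u\notin J^{M,j}_m$ for all $m$. As $J$ is torsion-free, no ideal $J^{M,j}_m:u$ meets $T=B\setminus J_0$. Apply Lemma \ref{lem_tf} to the system $(J^{M,j}_m:u)_{m\ge0}$. We obtain a torsion-free system $J'$ with $J'_0\cap B=J_0$ such that $\af(J')$ contains both $\af$ and $g$. Since $g\notin\af$, we have $g\notin\af L'[y]$. This again contradicts $(*)$.

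\medskip
\emph{Step 2.} Put $F=L[y]/\af$, and let $F^{\otimes k}$ be its $k$-th tensor power over $L$. We prove by induction on $k\ge0$ that
\begin{enumerate}[(a)]
\item $F^{\otimes k}$ is a domain, and
\item every relation in $B_k$ maps to zero in $F^{\otimes k}$.
\end{enumerate}
For $k=0$ this holds because $J_M\cap B=J_0$ for all $M$. Let $k\ge1$, and put $E=F^{\otimes(k-1)}$. Take any increasing map $\pi\colon[k]\to[M]$ and put $j=\pi(k)$. Let $T$ consist of all $\pi(f)$, where $f\in B_{k-1}$ has nonzero image in $E$. This is a subset of the base ring of $J^{M,j}$. By the induction hypothesis, it is multiplicatively closed and disjoint from every $J^{M,j}_m$.

Lemma \ref{lem_tf} provides a torsion-free system $J'\supseteq J^{M,j}$ with $T\cap J'_0=\emptyset$. Let $L'$ be its field. Since $T\supseteq B\setminus J_0$, we have $J'_0\cap B=J_0$ and $L\subseteq L'$. The ideal $J'_0\supseteq J^{M,j}_0$ contains the copy of $J_1$ in each of the columns $\pi(1),\dots,\pi(k-1)$. Hence $\pi$ induces an $L$-algebra homomorphism $E\to L'$. It is injective because $T\cap J'_0=\emptyset$.

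By $(*)$, the system $J'$ is extremal and $L'[y]/\af(J')=L'\otimes_LF$. This ring is a domain by Step 1, and it contains $E\otimes_LF=F^{\otimes k}$. This proves (a). If $f\in B_k$ satisfies $\pi(f)\in J_M$, then $\pi(f)\in J'_1$. So $f$ maps to zero in $L'\otimes_LF$, and thus in $F^{\otimes k}$. As $M$ and $\pi$ were arbitrary, (b) follows.

\medskip
By (b), the kernel of $B_m\to F^{\otimes m}$ contains $J_m$. The reverse inclusion holds because $J$ is torsion-free and $J_m$ contains the copy of $J_1$ in every column. So $J_m$ is prime by (a).
\end{proof}

\section{Chains of monomial ideals}\label{sec5}

For monomial ideals the upper bound can be replaced by an exact statement. A chain of zero ideals has v-number $0$, so we exclude this case.

\begin{thm}\label{thm_monomial}
Let $(I_n)$ be a nonzero $\Inc^i$-invariant chain of proper monomial ideals, and let $r>i$ satisfy \eqref{eq_stable}. Let $G$ be the set of minimal monomial generators of $I_r$, and let $d$ be the largest exponent occurring in $G$. Then there are integers $a$ and $a'$, with $0\le a\le cd$, such that
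\[
\vn(I_n)=an+a'\quad\text{for all }\ n>(cd+1)\big(i+3(r-i)|G|\big).
\]
\end{thm}

Before proving the theorem we give two applications. The first extends the eventual constancy in \cite[Theorems A and B]{HH} from graphs to arbitrary hypergraphs. It does not recover the exact values and optimal thresholds found there.

\begin{cor}
Let $c=1$, and let $(I_n)$ be a nonzero $\Inc$-invariant chain of proper squarefree monomial ideals. For every $k\ge1$, the numbers $\vn(I_n^k)$ and $\vn(I_n^{(k)})$ are eventually constant in $n$.
\end{cor}

\begin{proof}
The powers $I_n^k$ form an invariant chain. So do the symbolic powers, since $I_n^{(k)}$ is the intersection of the ideals $P^k$ over all monomial primes $P\supseteq I_n$, and the preimage of such a prime under an increasing map $[m]\to[n]$ is a monomial prime containing $I_m$.

Multiplying $k$ translates of a generator with disjoint supports, we see that $x_1\cdots x_t\in I_t^k\subseteq I_t^{(k)}$ for some $t$. Hence a monomial witness in either chain involves fewer than $t$ variables. In a witness of least degree, the exponents are at most the largest exponent in a generator. So the v-numbers are bounded, and $a=0$ in Theorem \ref{thm_monomial}.
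\end{proof}

A $0$-$1$ matrix \emph{contains} a $0$-$1$ pattern if the pattern can be obtained from it by deleting rows and columns and changing ones to zeros. Let $\mathcal P$ be a family of nonzero patterns. A matrix is \emph{$\mathcal P$-saturated} if it contains no member of $\mathcal P$, but does so after any zero is changed to a one. Let $\sat(c,n,\mathcal P)$ be the least number of ones in a $\mathcal P$-saturated $c\times n$ matrix. For a single pattern and fixed $c$, Fulek and Keszegh \cite[Theorem 1.3]{FK} showed that this function is either bounded or of order $n$.

\begin{cor}
For fixed $c$ and $\mathcal P$, the function $\sat(c,n,\mathcal P)$ is eventually linear in $n$, with integer slope.
\end{cor}

\begin{proof}
Identify $c\times n$ matrices with entries $0$ and $1$ with squarefree monomials in $R_n$. Let $I_n$ be generated by the squares of the variables and by the matrices that contain a member of $\mathcal P$. These ideals form an $\Inc$-invariant chain. The only associated prime of $I_n$ is the graded maximal ideal, so the monomial witnesses are exactly the saturated matrices. Thus $\sat(c,n,\mathcal P)=\vn(I_n)$.
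\end{proof}

The proof of Theorem \ref{thm_monomial} rests on the fact that almost every column of a witness can be deleted or repeated.

\begin{proof}[Proof of Theorem \ref{thm_monomial}]
Put $s=r-i$ and $N=3s|G|$. For $m\ge s$, write a monomial of $R_{i+m}$ as
\[
u=u_0\,u_1(x_{i+1})\cdots u_m(x_{i+m}),
\]
where $u_0\in R_i$ and $u_1,\dots,u_m$ are monomials in $c$ variables. In the same way, each $\gamma\in G$ has factors $\gamma_0,\gamma_1,\dots,\gamma_s$. We say that $(\gamma_1,\dots,\gamma_t)$ \emph{embeds} in $(u_1,\dots,u_j)$ if there are $j_1<\dots<j_t\le j$ such that $\gamma_k$ divides $u_{j_k}$ for all $k\in[t]$. By \eqref{eq_stable}, we have $u\in I_{i+m}$ if and only if, for some $\gamma\in G$, the factor $\gamma_0$ divides $u_0$ and $(\gamma_1,\dots,\gamma_s)$ embeds in $(u_1,\dots,u_m)$.

By Lemma \ref{lem_witness}, the v-number is attained by a monomial $u$. Its exponents are at most $d$, since lowering larger exponents to $d$ does not change the colon ideal. Let $P$ be an ideal generated by variables, and obtain $\hat u$ from $u$ by raising the exponent of each variable outside $P$ to $d$. Then $I_{i+m}:u=P$ if and only if
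\begin{enumerate}
\item[(W1)] $\hat u\notin I_{i+m}$, and
\item[(W2)] $xu\in I_{i+m}$ for every variable $x\in P$.
\end{enumerate}
We regard a pair $(u,P)$ with exponents at most $d$ as a word of length $m$ with a head. The \emph{head} records $u_0$ and the variables of $R_i$ that lie in $P$. The $j$-th \emph{letter} records $u_j$ and the variables of the column $x_{i+j}$ that lie in $P$. Its degree is $\deg u_j\le cd$. A word of length at least $s$ is \emph{good} if (W1) and (W2) hold.

For $\gamma\in G$ and $0\le j\le m$, define three integers between $0$ and $s$:
\begin{itemize}
\item $\lambda_\gamma(j)$ is the largest $t$ such that $(\gamma_1,\dots,\gamma_t)$ embeds in $(u_1,\dots,u_j)$;
\item $\hat\lambda_\gamma(j)$ is defined in the same way with $\hat u$ in place of $u$;
\item $\rho_\gamma(j)$ is the largest $t$ such that $(\gamma_{s-t+1},\dots,\gamma_s)$ embeds in $(u_{j+1},\dots,u_m)$.
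\end{itemize}
Call a position $j\in[m]$ \emph{neutral} if each of these $3|G|$ functions takes the same value at $j-1$ and at $j$. The functions are monotone, so at most $N$ positions are not neutral.

\medskip
\emph{Claim. Deleting or repeating the letter at a neutral position of a good word gives a good word, provided that the length remains at least $s$.}

Embeddings can be found greedily. So $\lambda_\gamma(j)$ and $\hat\lambda_\gamma(j)$ are determined by their values at $j-1$ and the $j$-th letter. Similarly, $\rho_\gamma(j-1)$ is determined by $\rho_\gamma(j)$ and the $j$-th letter. Deleting or repeating a neutral letter therefore only deletes or repeats one entry in each of these sequences. In particular the final values $\lambda_\gamma(m)$ and $\hat\lambda_\gamma(m)$ are unchanged. Together with the head, they determine (W1), as well as (W2) for the variables of $R_i$.

For the other variables, replace $u_j$ by a monomial $u'$. Then $(\gamma_1,\dots,\gamma_s)$ embeds in the resulting sequence if and only if either
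\[
\lambda_\gamma(j-1)+\rho_\gamma(j)\ge s,
\]
or this sum equals $s-1$ and $\gamma_{\lambda_\gamma(j-1)+1}$ divides $u'$. So (W2) for the column $x_{i+j}$ depends only on the head, the $j$-th letter, and the numbers $\lambda_\gamma(j-1)$ and $\rho_\gamma(j)$. At each position of the new word these data agree with those at the corresponding position of the old word. This proves the claim.

\medskip
Put $w(m)=\vn(I_{i+m})$, and let $a$ be the least degree of a neutral letter in any good word. Take a good word with a neutral letter of degree $a$. Repeat this letter sufficiently often and then delete all other neutral letters. For every $m>N$ we obtain a good word of length $m$ showing that
\[
w(m)\le cd(i+N)+a(m-N).
\]
A word of length $m$ whose neutral letters all have degree greater than $a$ has total degree at least $(a+1)(m-N)$. Hence, if $m-N>cd(i+N)$, every good word of length $m$ and degree $w(m)$ has a neutral letter of degree $a$. Repeating it gives $w(m+1)\le w(m)+a$. Deleting a neutral letter from a good word of length $m+1$ and degree $w(m+1)$ gives $w(m)\le w(m+1)-a$. Thus $w(m+1)=w(m)+a$ whenever $i+m>(cd+1)(i+N)$.
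\end{proof}

\section{Chains of radical ideals}\label{sec6}

For radical ideals, a witness for one member of the chain can be multiplied with its translates to give witnesses for all later members. This leads to the following result.

\begin{thm}\label{thm_radical}
Let $(I_n)$ be an $\Inc^i$-invariant chain of proper graded radical ideals. Then there is an integer $\alpha$ such that
\[
\lim_{n\to\infty}\frac{\vn(I_n)}{n}=\inf_{N>\alpha}\frac{\vn(I_N)}{N-\alpha}.
\]
In particular, the limit exists and is finite.
\end{thm}

We need a lemma on sequences of vectors. Let $r\ge1$, and let $\nu_j$ be nonzero vectors indexed by an interval of integers. Call a nonempty subinterval $\Sigma$ \emph{rich} if it splits into $r$ consecutive intervals, on each of which the $\nu_j$ span the same space as on $\Sigma$.

\begin{lem}\label{lem_rich}
If the $\nu_j$ span a space of dimension at most $e$, then their index set can be partitioned into at most $r+r^2+\dots+r^e$ intervals, each of which is rich or a singleton.
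\end{lem}

\begin{proof}
We use induction on $e$. For $e=0$ the index set is empty. Let $U$ be the span of all the $\nu_j$. Cut off the shortest initial interval on which the vectors span $U$, and repeat this as long as possible. If this produces at least $r$ pieces, then the whole interval is rich. Otherwise, remove the last element from each piece. We are left with at most $r-1$ singletons and, counting the remainder, at most $r$ intervals of smaller span. Apply the induction hypothesis to the latter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_radical}]
Let $\Omega\supseteq K$ be algebraically closed of infinite transcendence degree over $K$, and put $X_n=V(I_n)\subseteq(\Omega^c)^n$. For a subfield $L\subseteq\Omega$, a set is \emph{$L$-closed} if it is the zero set of polynomials over $L$. Choose $r>i$ satisfying \eqref{eq_stable}, and let $I_r$ be generated in degrees at most $\delta$, where $\delta\ge1$. Let $\nu\colon\Omega^c\to\Omega^e$ be given by all monomials of degree at most $\delta$. Each of the chosen generators of $I_r$ is a multilinear function of $\nu(x_1),\dots,\nu(x_r)$. Put
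\[
\alpha=i+(r+r^2+\dots+r^e)(e+\delta^c).
\]
Fix $N>\alpha$ and a witness $f$ for $I_N$ of degree $\vn(I_N)$. It suffices to show that
\begin{equation}\label{eq_limsup}
\limsup_{n\to\infty}\frac{\vn(I_n)}{n}\le\frac{\deg f}{N-\alpha}.
\end{equation}
Let $P=I_N:f$ and $Z=V(P)$. Let $\xi=(\xi_1,\dots,\xi_N)$ be a generic point of $Z$ over $K$, so that $P$ is the ideal of $\xi$. For $A\subseteq[N]$ we write $\xi_A=(\xi_j)_{j\in A}$ and
\[
Z_A=\{\eta\in Z\mid\eta_A=\xi_A\}.
\]
This generic fiber is the smallest $K(\xi_A)$-closed set containing $\xi$. Its dimension is the transcendence degree of $K(\xi)$ over $K(\xi_A)$.

\medskip
\emph{Step 1: Replacing columns.}
Apply Lemma \ref{lem_rich} to the vectors $\nu(\xi_j)$ with $i<j\le N$. For each rich interval $\Sigma$ of the partition, let $U_\Sigma$ be the span of the $\nu(\xi_j)$ with $j\in\Sigma$, and put $\Phi_\Sigma=\nu^{-1}(U_\Sigma)\subseteq\Omega^c$. We claim:
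\begin{itemize}
\item[$(**)$] Replace, for each $\Sigma$, the columns of $\xi$ indexed by $\Sigma$ by an arbitrary finite sequence of points of $\Phi_\Sigma$. If the resulting sequence has length $n\ge r$, then it lies in $X_n$.
\end{itemize}
By \eqref{eq_stable}, we must show that the generators of $I_r$ vanish on every subsequence of length $r$ that includes the first $i$ columns. Such a subsequence contains at most $r$ of the points that replace $\Sigma$. Express the image under $\nu$ of the $t$-th of them as a linear combination of the $\nu(\xi_j)$ with $j$ in the $t$-th part of $\Sigma$. By multilinearity, the value of a generator becomes a linear combination of its values on subsequences of $\xi$ that include the first $i$ columns. These values are zero.

\medskip
\emph{Step 2: A generic fiber that is a product.}
Let $A_0$ consist of $[i]$, the singletons of the partition and, for each $\Sigma$, indices $j\in\Sigma$ whose vectors form a basis of $U_\Sigma$. Each $\Phi_\Sigma$ is defined by equations of degree at most $\delta$ over $L_0=K(\xi_{A_0})$. By B\'ezout's theorem \cite[Example 12.3.1]{Fu}, it has at most $\delta^c$ irreducible components over $\Omega$. For $j\in\Sigma\setminus A_0$, choose a component $Y_j$ of $\Phi_\Sigma$ that contains $\xi_j$.

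The set $\{\xi_{A_0}\}\times\prod_{j\notin A_0}Y_j$ is irreducible, contains $\xi$, and lies in $X_N$ by $(**)$. Since $P$ is a minimal prime of $I_N$, this set lies in $Z$, and hence in $Z_{A_0}$. Each $Y_j$ is defined over the algebraic closure of $L_0$. Therefore
\[
\sum_{j\notin A_0}\dim Y_j\le\trdeg_{L_0}K(\xi)\le\sum_{j\notin A_0}\trdeg_{L_0}L_0(\xi_j)\le\sum_{j\notin A_0}\dim Y_j.
\]
So $\xi_j$ is a generic point of $Y_j$ over the algebraic closure of $L_0$. In particular it lies on no other component of $\Phi_\Sigma$.

For each $\Sigma$ and each component that occurs among the $Y_j$ with $j\in\Sigma\setminus A_0$, add one such index $j$ to $A_0$. Call the resulting set $A$, and put $L=K(\xi_A)$. Then $|A|\le\alpha<N$. An automorphism of $\Omega$ over $L$ permutes the components of $\Phi_\Sigma$ and fixes the added points $\xi_j$. So it fixes every $Y_j$, which shows that the $Y_j$ are $L$-closed. Thus $\{\xi_A\}\times\prod_{j\notin A}Y_j$ is an $L$-closed subset of $Z_A$ containing $\xi$. We conclude that
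\begin{equation}\label{eq_fiber}
Z_A=\{\xi_A\}\times\prod_{j\notin A}Y_j,
\end{equation}
and that $Y_j$ is the smallest $L$-closed set containing $\xi_j$ for each $j\notin A$.

\medskip
\emph{Step 3: Multiplying translates of $f$.}
Consider the domains $C=K[\xi_A]$ and $C_j=K[\xi_A,\xi_j]$ for $j\notin A$. By generic freeness \cite[Theorem 14.4]{Ei}, there is a polynomial $h$ in the columns indexed by $A$, with $h(\xi_A)\ne0$, such that every $(C_j)_h$ is free over $C_h$.

Given $n\ge N$, choose integers $m_j\ge1$ for $j\notin A$ with sum $n-|A|$ and maximum
\[
q=\Big\lceil\frac{n-|A|}{N-|A|}\Big\rceil.
\]
We regard $[n]$ as obtained from $[N]$ by replacing each $j\notin A$ with $m_j$ consecutive copies. For $t\in[q]$, let $\pi_t\in\Inc^i_{N,n}$ send each element of $A$ to its new position and each $j\notin A$ to its $\min(t,m_j)$-th copy. Put
\[
f_n=\pi_1(h)\prod_{t=1}^q\pi_t(f)\qquad\text{and}\qquad \Pi=\{\xi_A\}\times\prod_{j\notin A}Y_j^{m_j}.
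\]
The set $\Pi$ is irreducible and lies in $X_n$ by $(**)$. So its vanishing ideal $Q\subseteq R_n$ is a prime containing $I_n$. The point obtained from $\xi$ by repeating columns lies in $\Pi$, and $f_n$ does not vanish there. Hence $f_n\notin Q$.

Let $\eta\in X_n$ satisfy $f_n(\eta)\ne0$. For each $t$, the subsequence of $\eta$ selected by $\pi_t$ lies in $X_N$ and is not a zero of $f$. By Lemma \ref{lem_radical} it lies in $Z$. Every column of $\eta$ is selected by some $\pi_t$. So $\eta$ is an $\Omega$-valued point of the ring
\[
E=\bigotimes_{j\notin A}(C_j)_h^{\otimes m_j},
\]
where all tensor products are taken over $C_h$. This ring is a quotient of $R_n[1/\pi_1(h)]$. It is free over $C_h$, so it embeds in $E\otimes_{C_h}L$. By Step 2, the $\Omega$-valued points of the $L$-algebra $E\otimes_{C_h}L$ form the set $\Pi$. Hence every element of $Q$ is nilpotent in $E\otimes_{C_h}L$, and thus in $E$. It follows that $\eta\in V(Q)$.

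Lemma \ref{lem_radical} now gives $I_n:f_n=Q$. By Lemma \ref{lem_witness},
\[
\vn(I_n)\le\deg h+q\deg f.
\]
Since $h$ does not depend on $n$ and $|A|\le\alpha$, this proves \eqref{eq_limsup}.
\end{proof}

\section{Non-integral slopes}\label{sec7}

In this section $K$ is algebraically closed. We show that the limit in Theorem \ref{thm_radical} can detect the boundary of the effective cone of a projective variety.

\begin{thm}\label{thm_examples}
Let $Y$ be a smooth projective variety, and let $H$ be a very ample divisor such that the ring $\bigoplus_{k\ge0}H^0(Y,kH)$ is generated in degree one. Let $D$ be a divisor such that $\Oc(D)$ and $\Oc(H-D)$ are globally generated. Put
\[
\kappa(n)=\min\{k\ge0\mid H^0(Y,kH-nD)\ne0\}.
\]
Then, for a suitable number $c$ of rows, there is a $\Sym$-invariant chain of graded radical ideals with
\[
\vn(I_n)=n+\kappa(n)\quad\text{for all }\ n\ge1.
\]
\end{thm}

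\begin{proof}
Since $H-D$ has a nonzero section, we have $\kappa(n+1)\le\kappa(n)+1$. Let $\hat Y\subseteq K^s$ be the affine cone over the embedding of $Y$ given by $H$. By assumption, the forms of degree $k$ on $\hat Y$ are exactly the sections of $\Oc(kH)$. Let $\varphi_1,\dots,\varphi_t$ be a basis of $H^0(Y,D)$. For a nonzero $u\in\hat Y$ lying over $p\in Y$, consider the hyperplane
\[
\Lambda_u=\Big\{y\in K^t\ \Big|\ \sum_k\varphi_k(p)y_k=0\Big\}.
\]
Let $\omega$ be an irreducible quadratic form on $K^3$.

We take $c=s+t+3$ and write the columns as $(u_j,y_j,z_j)\in K^s\times K^t\times K^3$. For $A\subseteq[n]$, let $Z_A^\circ$ be the set of matrices such that
\begin{itemize}
\item $u_1=\dots=u_n$ is a nonzero point $u$ of $\hat Y$,
\item $y_j\in\Lambda_u$ for all $j\in A$, and
\item $\omega(z_j)=0$ for all $j\notin A$.
\end{itemize}
Let $Z_A$ be the closure of $Z_A^\circ$, and let $I_n$ be the vanishing ideal of $\bigcup_AZ_A$. These unions are cones, and they are preserved by permuting and deleting columns. So $(I_n)$ is a $\Sym$-invariant chain of graded radical ideals.

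Each $Z_A$ is irreducible. Let $j\in A\setminus A'$. Then $\omega(z_j)$ vanishes on $Z_{A'}$ but not on $Z_A$. For $0\ne\theta\in H^0(Y,H-D)$, the bilinear form $\sum_k(\theta\varphi_k)(u)\,y_{k,j}$ vanishes on $Z_A$ but not on $Z_{A'}$. So the $Z_A$ are the distinct irreducible components. By Lemma \ref{lem_radical}, a witness for $I_n$ is a polynomial that vanishes on all but exactly one of them.

\medskip
\emph{Upper bound.} Choose $0\ne\psi\in H^0(Y,\kappa(n)H-nD)$. The coefficients of
\[
\psi\prod_{j=1}^n\Big(\sum_k\varphi_k\,y_{k,j}\Big),
\]
as a polynomial in the $y_{k,j}$, are sections of $\Oc(\kappa(n)H)$. Represent them by forms of degree $\kappa(n)$ in $u_1$. The resulting form has degree $n+\kappa(n)$. It vanishes on $Z_A$ for all $A\ne\emptyset$, but not on $Z_\emptyset$.

\medskip
\emph{Lower bound.} Let $f$ be a homogeneous witness that does not vanish on $Z_A$, and put $a=|A|$. We may set all $u_j$ equal to $u$. The components are stable under scaling $u$, each $y_j$ and each $z_j$ separately. So we may assume that $f$ is homogeneous of degree $k$ in $u$, of degree $d_j$ in $y_j$ and of degree $e_j$ in $z_j$. Choose a point $(u^0,y^0,z^0)\in Z_A^\circ$ at which $f$ is nonzero.

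Let $j\in A$. Varying only $z_j$ at this point, we get a nonzero form of degree $e_j$. It vanishes whenever $\omega(z_j)=0$, because the point then lies in $Z_{A\setminus\{j\}}$. Hence $e_j\ge2$.

Let $\varepsilon_1,\dots,\varepsilon_t$ be the standard basis of $K^t$. For $\theta\in H^0(Y,H-D)$, the vectors $\theta\varphi_l\,\varepsilon_{l'}-\theta\varphi_{l'}\,\varepsilon_l$ depend linearly on $u$. Together they span $\Lambda_u$ at every nonzero $u\in\hat Y$. So for each $j\in A$ there is a linear map $\sigma_j\colon K^s\to K^t$ with $\sigma_j(u)\in\Lambda_u$ for all such $u$, and with $\sigma_j(u^0)=y_j^0$. In $f$ we substitute $y_j=\sigma_j(u)$ for $j\in A$, and $z_j=z_j^0$ for all $j$. This gives a nonzero section
\[
f'\in H^0(Y,k'H)\otimes W,\qquad k'=k+\sum_{j\in A}d_j,
\]
where $W$ is the space of forms of multidegree $(d_j)_{j\notin A}$ in the remaining $y_j$.

For $j\notin A$, the form $f'$ vanishes whenever $y_j\in\Lambda_u$, because the point then lies in $Z_{A\cup\{j\}}$. So at each point of $Y$ the value of $f'$ is divisible by $\prod_{j\notin A}\big(\sum_l\varphi_l\,y_{l,j}\big)$. In particular $d_j\ge1$ for $j\notin A$. Let $W'$ be the space of forms of multidegree $(d_j-1)_{j\notin A}$. Multiplication by this product is injective on every fiber, so it embeds
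\[
\Oc\big(k'H-(n-a)D\big)\otimes W'
\]
as a subbundle of $\Oc(k'H)\otimes W$. The section $f'$ lies in this subbundle. Therefore $k'\ge\kappa(n-a)$, and
\[
\deg f\ge k'+(n-a)+2a\ge\kappa(n-a)+a+n\ge\kappa(n)+n.\qedhere
\]
\end{proof}

\begin{example}
Let $Y=\mathbb P^1$, and let $D$ and $H$ have degrees $p$ and $q$, where $1\le p\le q$. Then $\vn(I_n)=n+\lceil pn/q\rceil$. So every rational number in $(1,2]$ is a slope. For a conic and a point on it we get $\vn(I_n)=\lceil 3n/2\rceil$.
\end{example}

\begin{cor}\label{cor_irrational}
There is a $\Sym$-invariant chain of graded radical ideals such that
\[
\vn(I_n)=\Big\lceil\frac{9+\sqrt5}{6}\,n\Big\rceil\quad\text{for all }\ n\ge1.
\]
\end{cor}

\begin{proof}
Let $Y=E\times E$ for an elliptic curve $E$. Let $F_1$ and $F_2$ be the two fibers through the origin, and let $\Delta$ be the diagonal. These curves have self-intersection $0$ and pairwise intersection number $1$. The divisors $\Theta=F_1+F_2$ and $\Theta'=F_1+\Delta$ satisfy $\Theta^2=\Theta'^2=2$ and $\Theta\cdot\Theta'=3$. Hence
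\[
(\tau\Theta-\Theta')^2=2(\tau^2-3\tau+1)\qquad\text{and}\qquad(\tau\Theta-\Theta')\cdot\Theta=2\tau-3.
\]
We use three standard facts on abelian surfaces \cite[\S\S16--17]{Mu}. Every effective divisor is nef. A divisor with positive self-intersection and positive intersection with an ample divisor is ample and has a nonzero section. Three times an ample divisor is very ample.

Put $H=9\Theta$ and $D=3\Theta'$. The section ring of $H$ is the Segre product of the coordinate rings of two elliptic normal curves of degree $9$, so it is generated in degree one. The divisors $\Theta'$ and $3\Theta-\Theta'$ are ample, so $D$ and $H-D$ are very ample. Thus Theorem \ref{thm_examples} applies.

For $n\ge1$ we have $kH-nD=3n(\tau\Theta-\Theta')$ with $\tau=3k/n$. By the facts above, this divisor has a nonzero section if $\tau>(3+\sqrt5)/2$, and has none if $\tau<(3+\sqrt5)/2$. Therefore $\kappa(n)=\lceil(3+\sqrt5)n/6\rceil$.
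\end{proof}

The proof of Theorem \ref{thm_radical} breaks down in the presence of nilpotents, since a product of translates of a witness may then lie in the ideal. We expect its conclusion to remain true, but we have not been able to prove this.

\begin{conj}
For every $\Inc^i$-invariant chain $(I_n)$ of proper graded ideals, the limit $\lim_{n\to\infty}\vn(I_n)/n$ exists.
\end{conj}

\begin{thebibliography}{99}

\bibitem{AH07} M. Aschenbrenner and C. J. Hillar, \emph{Finite generation of symmetric ideals}, Trans. Amer. Math. Soc. \textbf{359} (2007), 5171--5192.

\bibitem{Ci} Y. Civan, \emph{The v-number and Castelnuovo--Mumford regularity of graphs}, J. Algebraic Combin. \textbf{57} (2023), 161--169.

\bibitem{Co87} D. E. Cohen, \emph{Closure relations, Buchberger's algorithm, and polynomials in infinitely many variables}, in: Computation Theory and Logic, Lecture Notes in Comput. Sci. \textbf{270}, Springer, 1987, 78--87.

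\bibitem{Con} A. Conca, \emph{A note on the v-invariant}, Proc. Amer. Math. Soc. \textbf{152} (2024), 2349--2351.

\bibitem{CSTVV} S. M. Cooper, A. Seceleanu, \c{S}. O. Toh\u{a}neanu, M. Vaz Pinto and R. H. Villarreal, \emph{Generalized minimum distance functions and algebraic invariants of Geramita ideals}, Adv. in Appl. Math. \textbf{112} (2020), 101940.

\bibitem{Cu86} S. D. Cutkosky, \emph{Zariski decomposition of divisors on algebraic varieties}, Duke Math. J. \textbf{53} (1986), 149--156.

\bibitem{Cu00} S. D. Cutkosky, \emph{Irrational asymptotic behaviour of Castelnuovo--Mumford regularity}, J. Reine Angew. Math. \textbf{522} (2000), 93--103.

\bibitem{DEF} J. Draisma, R. H. Eggermont and A. Farooq, \emph{Components of symmetric wide-matrix varieties}, J. Reine Angew. Math. \textbf{793} (2022), 143--184.

\bibitem{Ei} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

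\bibitem{FS} A. Ficarra and E. Sgroi, \emph{Asymptotic behaviour of the v-number of homogeneous ideals}, arXiv:2306.14243.

\bibitem{FK} R. Fulek and B. Keszegh, \emph{Saturation problems about forbidden $0$-$1$ submatrices}, SIAM J. Discrete Math. \textbf{35} (2021), 1964--1977.

\bibitem{Fu} W. Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem{HS12} C. J. Hillar and S. Sullivant, \emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications}, Adv. Math. \textbf{229} (2012), 1--25.

\bibitem{HH} T. Q. Hoa and D. T. Hoang, \emph{v-numbers of invariant chains of edge ideals and their powers}, arXiv:2612.33298.

\bibitem{KLS} R. Krone, A. Leykin and A. Snowden, \emph{Hilbert series of symmetric ideals in infinite polynomial rings via formal languages}, J. Algebra \textbf{485} (2017), 353--362.

\bibitem{LNNR1} D. V. Le, U. Nagel, H. D. Nguyen and T. R\"omer, \emph{Codimension and projective dimension up to symmetry}, Math. Nachr. \textbf{293} (2020), 346--362.

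\bibitem{LNNR2} D. V. Le, U. Nagel, H. D. Nguyen and T. R\"omer, \emph{Castelnuovo--Mumford regularity up to symmetry}, Int. Math. Res. Not. IMRN (2021), 11010--11049.

\bibitem{Mu} D. Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem{NR17} U. Nagel and T. R\"omer, \emph{Equivariant Hilbert series in non-noetherian polynomial rings}, J. Algebra \textbf{486} (2017), 204--245.

\end{thebibliography}

\end{document}
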